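\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\cpb}{\overline{\mathbb{CP}}{}^2}

\begin{document}

\title{Groups that admit corks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Stein weakly equivariant $G$-corks for every finitely generated virtually abelian group $G$, and in particular for every finite group. These are exactly the groups with a weakly equivariant cork detected by Seiberg--Witten invariants. Among groups with no nonabelian free subgroup, they are exactly the groups with any weakly equivariant cork. Both converses use the fact, proved here, that a group with a weakly equivariant cork virtually embeds in a pure braid group. This answers Masuda's question on the existence of such corks positively for finite groups and negatively for countable groups.
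\end{abstract}

\maketitle

\section{Introduction}

The difference between two smooth structures on a simply connected closed $4$-manifold can be confined to a contractible piece. One removes the piece and puts it back by a boundary diffeomorphism that does not extend smoothly over it. Such a piece is called a cork. The first example is due to Akbulut \cite{Ak}, and the general statement to Curtis--Freedman--Hsiang--Stong \cite{CFHS} and Matveyev \cite{Mat}.

One may ask for a whole group of such diffeomorphisms. A $G$-cork carries an action of $G$ on its boundary in which no nontrivial element extends. A weakly equivariant $G$-cork is the same thing with the action given only up to isotopy. Tange \cite{Ta1} constructed corks for finite cyclic groups. Auckly--Kim--Melvin--Ruberman \cite{AKMR} treated the finite subgroups of $\SO(4)$, and finite abelian groups in the weak sense. Gompf \cite{Go1} found $\Z$-corks and Tange \cite{Ta2} found $\Z^m$-corks. Recently Teng \cite{Te} proved that one of Gompf's corks is Stein.

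The closest earlier work is that of Masuda \cite{Mas}. For an extension $G$ of $\Z^m$ by a finite group $H$, he constructed a $G$-cork when $H\subset\SO(4)$, a weakly equivariant $G$-cork when $H$ is solvable, and a generalized (not necessarily contractible) $G$-cork in all cases. He also obtained Stein weakly equivariant corks for finite solvable groups, and asked whether every finite, or even every countable, group has a weakly equivariant cork. As far as we know, no group has previously been shown to have none.

Our main theorem removes the solvability hypothesis and gives two converses. We write $F_2$ for the free group of rank two. A cork is \emph{detected by Seiberg--Witten invariants} if each nontrivial twist changes these invariants for some embedding in a closed manifold $X$ with $H_1(X)=0$ and $b^+(X)\ge2$; see Definition \ref{def:detect}.

\begin{thm}\label{thm:main}
The following conditions on a group $G$ are equivalent.
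\begin{enumerate}
\item $G$ is an extension of $\Z^m$ by a finite group for some $m\ge0$, that is, $G$ is finitely generated and virtually abelian.
\item There is a Stein weakly equivariant $G$-cork, with an embedding in a simply connected closed $4$-manifold whose twists are pairwise distinguished by their Seiberg--Witten invariants.
\item There is a weakly equivariant $G$-cork detected by Seiberg--Witten invariants.
\item There is a weakly equivariant $G$-cork, and $G$ does not contain $F_2$.
\end{enumerate}
\end{thm}

The converses rest on an obstruction that involves no gauge theory and holds for all groups.

\begin{thm}\label{thm:braid}
If there is a weakly equivariant $G$-cork, in particular if there is a $G$-cork, then a finite index subgroup of $G$ embeds in a pure braid group.
\end{thm}

Thus there is no cork for $\mathbb Q$, for $\Z\wr\Z$, for the integral Heisenberg group, for an infinite torsion or infinite simple group, or for $\mathrm{SL}_3(\Z)$. A polycyclic group has a weakly equivariant cork only if it is virtually abelian. In contrast, every polycyclic group occurs in the diffeotopy group of an exotic $\R^4$ \cite{Mas}.

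We also strengthen the two parts of Masuda's theorem that concern genuine actions. A group is \emph{poly-$\Z$} if it has a finite subnormal series with infinite cyclic quotients.

\begin{thm}\label{thm:strict}
Let $G$ be finitely generated and virtually abelian.
\begin{enumerate}
\item If $G$ has a normal poly-$\Z$ subgroup whose quotient is a finite subgroup of $\SO(4)$, then there is a Stein $G$-cork.
\item There is a simply connected generalized $G$-cork.
\end{enumerate}
In both cases there is a $G$-effective embedding in a closed $4$-manifold.
\end{thm}

Part (2) answers the question ending Section 3 of \cite{Mas}. Part (1) covers new groups, such as a product of $r$ Klein bottle groups for large $r$. Indeed, every finite quotient of this product by a normal abelian subgroup maps onto $\Z_2^r$, whereas finite subgroups of $\SO(4)$ need boundedly many generators.

These results fall short of a complete classification in two respects. We do not decide whether a virtual subgroup of a braid group that contains $F_2$ can have a cork; we show only that Seiberg--Witten invariants could not detect one. We also do not determine which virtually abelian groups have corks with a genuine action.

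Section \ref{sec:pre} collects definitions and known results. Section \ref{sec:con} contains the constructions, which follow the method of \cite{AKMR} and \cite{Mas} with new group actions as input. In Section \ref{sec:braid} we prove Theorem \ref{thm:braid}, by showing that slide diffeomorphisms extend over every contractible filling up to a sphere twist. In Section \ref{sec:sw} we show that Seiberg--Witten invariants see the remaining braids only up to link homotopy, and we finish the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

Manifolds are smooth and oriented, and diffeomorphisms preserve orientation. Homology has integer coefficients. We write $\D(M)=\pi_0\Diff(M)$.

\subsection{Braid groups}
Let $\PB_n$ be the pure braid group. If $P$ is a disk with $n$ holes, its mapping class group relative to the boundary is the framed pure braid group $\Mod(P)\cong\PB_n\times\Z^n$. The mapping cylinder of an element is the exterior of the corresponding framed braid. We use three facts.
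\begin{enumerate}
\item[(B1)] $\PB_n$ is the direct product of its cyclic center and a group with trivial center. Also $\PB_2\cong\Z$ and $\PB_a\times\PB_b\subset\PB_{a+b}$.
\item[(B2)] A subgroup of $\PB_n$ that does not contain $F_2$ is finitely generated abelian. Indeed, two pure braids either commute or generate $F_2$ \cite{LM}, and abelian subgroups are finitely generated because $\PB_n$ is an iterated extension of free groups.
\item[(B3)] String links with $n$ strands, up to isotopy and crossing changes of a strand with itself, form a nilpotent group \cite{HL}. This relation is called link homotopy.
\end{enumerate}

\subsection{Corks}
Let $Y$ be an integral homology $3$-sphere. A \emph{filling} of $Y$ is a compact contractible $4$-manifold $C$ with an identification $\partial C\cong Y$, taken up to diffeomorphisms respecting the identification. The group $\D(Y)$ acts on fillings by changing the identification, and $gC=C$ exactly when $g$ extends over $C$.

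A \emph{weakly equivariant $G$-cork} is a filling $C$ together with a homomorphism $G\to\D(Y)$ such that $gC\ne C$ for all $g\neq1$. It is a \emph{$G$-cork} if the homomorphism comes from an action $G\to\Diff(Y)$. In a \emph{generalized $G$-cork} the compact connected manifold $C$ need not be contractible, and every element of $G$ must extend to a homeomorphism of $C$. For contractible $C$ this is automatic by Freedman's work; see \cite[Section 1]{Go2}. An embedding of $C$ in a closed manifold $X$ is \emph{$G$-effective} if the manifolds obtained by regluing $C$ by the elements of $G$ are pairwise nondiffeomorphic.

Let $C_0$ be Gompf's cork $C(1,1;-1)$ and let $f$ be its boundary diffeomorphism, which is supported near a torus \cite{Go1}.

\begin{thm}[Teng \cite{Te}]\label{thm:teng}
$C_0$ is a Stein domain.
\end{thm}

\begin{thm}[Tange {\cite[Theorem 1 and its proof]{Ta2}}]\label{thm:tange}
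For each $n\ge2$ there are $n$ disjoint copies of $C_0$ in a simply connected closed $4$-manifold $X$ with the following property. For $k\in\Z^n$, let $X(k)$ be obtained by twisting the $i$-th copy by $f^{k_i}$ for each $i$. Then $X(k)$ is a knot surgery on a fiber of the elliptic surface $E(n)$, and the Alexander polynomials $\Delta_k$ of the knots are pairwise distinct.
\end{thm}

\subsection{Seiberg--Witten invariants}
For a closed $4$-manifold $X$ with $b^+\ge2$, let $\SW_X\in\Z[H_2(X)]$ be the Seiberg--Witten series. It is defined up to an overall sign. In Theorem \ref{thm:tange} we have $\SW_{X(k)}=\pm(t-t^{-1})^{n-2}\Delta_k(t^2)$, where $t$ is the primitive fiber class \cite{FS2}. So the $X(k)$ are pairwise distinguished by their series. This remains true after blowing up: the series is multiplied by factors $E_i+E_i^{-1}$, and one recovers $\Delta_k$ from any maximal set of basic classes whose differences have square zero.

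A \emph{cap} for $Y$ is a compact connected $4$-manifold $W$ with an identification $\partial W\cong-Y$, such that $H_1(W)=0$ and $b^+(W)\ge2$. If $V$ is acyclic with boundary $Y$, then $H_2(V\cup W)=H_2(W)$.

\begin{defn}\label{def:detect}
Two compact acyclic $4$-manifolds $V,V'$ with boundary $Y$ are \emph{SW-equivalent} if $\SW_{V\cup W}=\pm\SW_{V'\cup W}$ in $\Z[H_2(W)]$ for every cap $W$. A weakly equivariant $G$-cork $C$ is \emph{detected by Seiberg--Witten invariants} if $gC$ is not SW-equivalent to $C$ for any $g\ne1$.
\end{defn}

The cap that detects $g$ may depend on $g$. We need the following three results.

\begin{thm}[Morgan--Mrowka--Szab\'o \cite{MMS}; see also \cite{FPS}]\label{thm:mms}
Let $X$ be closed with $H_1(X)=0$ and $b^+\ge2$. Let $T\subset X$ be a null-homologous torus with meridian $\mu$, and let $\lambda$ be a push-off of an essential simple closed curve on $T$ that is null-homologous in $X-T$. Let $X'$ and $Z$ be the torus surgeries on $T$ that kill $\mu\pm\lambda$ and $\lambda$, respectively. Then, for suitable homology orientations,
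\[
\SW_{X'}(\mathfrak s')=\SW_X(\mathfrak s)\pm\sum_{\mathfrak t}\SW_Z(\mathfrak t),
\]
where $\mathfrak s'$ and the $\mathfrak t$ are the spin$^c$ structures that agree with $\mathfrak s$ on the exterior of $T$.
\end{thm}

\begin{thm}[Taubes {\cite[Theorem 1.1]{Tau}}]\label{thm:taubes}
Let $Z_1$ be a compact connected $4$-manifold with $b^+\ge2$ whose boundary consists of two $3$-tori, and let $\varpi\in H^2(Z_1;\R)$ be nonzero on both. There is a formal series $\SW_{Z_1}$ in the elements of $H_2(Z_1)$, with finitely many terms below any given value of $\varpi$, having the following properties.
\begin{enumerate}
\item If $Z$ is obtained by gluing the two boundary components together and $\varpi$ extends over $Z$, then $\SW_Z=\pm j(\SW_{Z_1})$.
\item If $Z'$ is obtained by attaching two copies of $D^2\times T^2$ and $\varpi$ extends over $Z'$, then
\[
\SW_{Z'}=\pm j'(\SW_{Z_1})\,\frac{t_1}{1-t_1^2}\,\frac{t_2}{1-t_2^2},
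\]
where $t_1,t_2$ are the core tori, oriented so that $\varpi(t_i)>0$.
\end{enumerate}
Here $j$ and $j'$ are the maps on $H_2$ induced by inclusion.
\end{thm}

\begin{thm}[Fintushel--Stern \cite{FS1}]\label{thm:sphere}
If a closed $4$-manifold with $b^+\ge2$ contains an embedded sphere of square zero whose homology class has infinite order, then its Seiberg--Witten invariants vanish.
\end{thm}

\section{Constructing corks}\label{sec:con}

In this section we prove Theorem \ref{thm:strict} and the implication (1)$\Rightarrow$(2) of Theorem \ref{thm:main}. We use a variant of Masuda's blocks.

\begin{defn}
A \emph{block} $(A,e)$ is a compact connected $4$-manifold $A$ with connected boundary, together with finitely many disjoint orientation preserving embeddings $e_\omega$, $\omega\in\Omega$, of a half $4$-ball, each meeting $\partial A$ in its flat face. Let $\Diff(A,e)$ be the group of diffeomorphisms of $A$ that permute the maps $e_\omega$. A \emph{strict action} of $G$ is a homomorphism $G\to\Diff(A,e)$, and a \emph{weak action} is a homomorphism $G\to\pi_0\Diff(A,e)$. In both cases we require $G$ to be transitive on $\Omega$. The \emph{isotropy group} is the stabilizer $L$ of a chosen $\omega_0\in\Omega$.
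\end{defn}

Given an action, choose $s(\omega)\in G$ with $s(\omega)\omega_0=\omega$ and $s(\omega_0)=1$, and put
\[
c_g(\omega)=s(g\omega)^{-1}g\,s(\omega)\in L.
\]
Then $c_{gh}(\omega)=c_g(h\omega)c_h(\omega)$. This is the usual cocycle that embeds $G$ in a wreath product.

The next proposition is the trick of \cite{AKMR}, combined with Masuda's device of doubling the exponents.

\begin{prop}\label{prop:trick}
Suppose that $G$ acts on a block $(A,e)$, and that the isotropy group is free abelian of finite rank.
\begin{enumerate}
\item If $A=B^4$ and the action is strict (resp.\ weak), there is a Stein $G$-cork (resp.\ a Stein weakly equivariant $G$-cork).
\item If the action is strict, and $A$ is simply connected and embeds in some $\#^k\cpb$, there is a simply connected generalized $G$-cork.
\end{enumerate}
Each of these embeds in a simply connected closed manifold so that the twists are pairwise distinguished by their Seiberg--Witten invariants.
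\end{prop}

\begin{proof}
Embed $L$ in $\Z^m$ with $m\ge2$. Let $B$ be the boundary sum of $m$ copies of $C_0$, formed away from the supports of $f$, so that $\Z^m$ acts on $\partial B$. Fix a ball in $\partial B$ away from these supports, and use it to attach a copy $B_\omega$ of $B$ to $A$ along each $e_\omega$. Call the result $\mathbb T$. It is simply connected. If $A=B^4$, it is a boundary sum of copies of $C_0$, hence contractible, and Stein by Theorem \ref{thm:teng}.

Extend the action of $g\in G$ over $\mathbb T$ by carrying $B_\omega$ identically onto $B_{g\omega}$, and let $\phi(g)$ be its restriction to $\partial\mathbb T$. For $F\colon\Omega\to\Z^m$, let $\chi(F)$ act by $F(\omega)$ on the part of $\partial\mathbb T$ in $B_\omega$, for each $\omega$. We compute in $\Diff(\partial\mathbb T)$ in the strict case and in $\D(\partial\mathbb T)$ in the weak case. We have $\phi(g)\chi(F)\phi(g)^{-1}=\chi(F\circ g^{-1})$. By the cocycle identity, $g\mapsto\phi(g)\chi(2c_g)$ is a homomorphism. Let $\delta\colon\Omega\to\Z^m$ take the value $(1,0,\dots,0)$ at $\omega_0$ and vanish elsewhere, and define the conjugate homomorphism
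\[
\psi(g)=\chi(\delta)^{-1}\phi(g)\chi(2c_g)\chi(\delta).
\]
Each $\psi(g)$ extends to a homeomorphism of $\mathbb T$, because $\phi(g)$ and $f$ do.

Take $X$ from Theorem \ref{thm:tange} with $n=m|\Omega|$. Embed $A$ away from the copies of $C_0$, after blowing up in case (2), and join the pieces by $1$-handles. This gives $X=\mathbb T\cup W$ with $\mathbb T\cup_{\chi(F)}W=X(F)$. Regard $\mathbb T$ as embedded in $X(\delta)$. Twisting by $\psi(g)$ changes the gluing map to
\[
\chi(\delta)\psi(g)=\chi(F_g)\phi(g),\qquad F_g=(2c_g+\delta)\circ g^{-1}.
\]
Since $\phi(g)$ extends smoothly over $\mathbb T$, the twisted manifold is $X(F_g)$. The function $F_g$ is nonzero modulo $2$ only at $g\omega_0$, and its value there determines $c_g(\omega_0)$. Hence it determines $g=s(g\omega_0)c_g(\omega_0)$. So the twists are pairwise distinguished, and in particular $\psi(g)$ does not extend smoothly for $g\ne1$.
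\end{proof}

In \cite{AKMR} and \cite{Mas} the half-balls are permuted by rotations, which leads to iterated cyclic extensions. Translations realize the whole symmetric group.

\begin{lem}\label{lem:sym}
For every $n$ there is a block $(B^4,e)$ with $|\Omega|=n$ such that $\pi_0\Diff(B^4,e)\to\mathfrak S_n$ has a homomorphic section.
\end{lem}

\begin{proof}
View $B^4$ as $\R^3\times[0,\infty)$ with a point at infinity, and fix a half-ball of radius $1$. Let $\mathcal C$ be the space of $n$-tuples of points of $\R^3$ with pairwise distances greater than $2$. Translating the half-ball to these points maps $\mathcal C$ equivariantly into the space $\mathcal H$ of $n$-tuples of disjoint half-ball embeddings. Let $e$ be the image of a base point.

By isotopy extension, $\Diff(B^4)\to\mathcal H/\mathfrak S_n$ is a fibration with fiber $\Diff(B^4,e)$. With the appropriate convention for multiplying loops, we obtain homomorphisms
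\[
\pi_1(\mathcal C/\mathfrak S_n)\to\pi_1(\mathcal H/\mathfrak S_n)\to\pi_0\Diff(B^4,e)\to\mathfrak S_n
\]
whose composite is the monodromy of the covering $\mathcal C\to\mathcal C/\mathfrak S_n$. By scaling, $\mathcal C$ is homotopy equivalent to the complement of the diagonals in $(\R^3)^n$. The diagonals have codimension $3$, so $\mathcal C$ is simply connected and the composite is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (1)$\Rightarrow$(2)]
Let $G/\Z^m=H$ be finite. Compose the regular representation $G\to H\to\mathfrak S_{|H|}$ with the section of Lemma \ref{lem:sym}. This is a weak action with isotropy group $\Z^m$, so Proposition \ref{prop:trick} applies.
\end{proof}

Call a strict action \emph{based} if it fixes pointwise one further half-ball, disjoint from the $e_\omega$.

\begin{lem}\label{lem:induce}
Suppose that $G$ acts strictly on a block $(B^4,e)$ with isotropy group $G_1$, and that $G_1$ has a based action on a block $(B^4,e')$ with isotropy group $L$. Then $G$ acts strictly on a block $(B^4,e'')$ with isotropy group $L$. This action is based if the first one is.
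\end{lem}

\begin{proof}
Attach a copy of the second block to each $e_\omega$ along its fixed half-ball. The result is a $4$-ball. Let $g$ carry the copy at $\omega$ to the copy at $g\omega$ by the action of $c_g(\omega)\in G_1$. The cocycle identity makes this an action. It is transitive on the half-balls $e'$ of all the copies, with isotropy group $L$.
\end{proof}

\begin{lem}\label{lem:poly}
A virtually abelian poly-$\Z$ group $G$ has a based action on a block $(B^4,e)$ whose isotropy group is free abelian of finite rank.
\end{lem}

\begin{proof}
We induct on the length of the series, the trivial group being clear. Let $p\colon G\to\Z$ be a surjection whose kernel $N$ has a shorter series. Choose a normal abelian subgroup of finite index and an element $l$ in it with $p(l)>0$. The product $z$ of the distinct conjugates of $l$ is central in $G$, and $n=p(z)>0$. Hence $G_1=p^{-1}(n\Z)=N\times\langle z\rangle$. By induction, $G_1$ has a based action through $N$ with free abelian isotropy group of finite rank.

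As in \cite{Mas}, consider the diffeomorphism $(w,s,t)\mapsto(e^{2\pi ih(s)/n}w,s,t)$ of $B^4\subset\mathbb C\times\R^2$, where $h(s)=0$ for $s\le-\frac12$ and $h(s)=1$ for $s\ge\frac12$. It fixes a half-ball in $\{s<-\frac12\}$ and cyclically permutes $n$ half-balls in $\{s>\frac12\}$. Composing with $p$ gives a based action of $G$ with isotropy group $G_1$. Now apply Lemma \ref{lem:induce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
(1) Let $N$ be the normal poly-$\Z$ subgroup. The linear action of $G/N$ on $B^4$ has a free orbit in $S^3$, so $G$ acts strictly on a block with isotropy group $N$. Apply Lemmas \ref{lem:poly} and \ref{lem:induce} and Proposition \ref{prop:trick}.

(2) Let $G/\Z^m=H$ be finite. Choose a $4$-dimensional $2$-handlebody with fundamental group $H$, and let $A$ be its universal cover. The lifts of one half-ball make $A$ a block on which $G$ acts strictly with isotropy group $\Z^m$. It remains to choose the framings so that $A$ embeds in some $\#^k\cpb$.

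The union of the $0$- and $1$-handles of $A$ embeds in $S^4$ with simply connected complement. The attaching circles of the $2$-handles bound generically immersed disks in this complement. Blowing up the double points makes the disks embedded and disjoint. A further blow-up at a point of a disk lowers the framing it induces by one. Thus $A$ embeds whenever its framings are low enough, and we arrange this by lowering the framings of the original handlebody.
\end{proof}

\begin{que}
Which finitely generated virtually abelian groups $G$ have $G$-corks?
\end{que}

\section{An obstruction from braid groups}\label{sec:braid}

Let $Y$ be an integral homology sphere, and let $\mathcal E\subset\D(Y)$ be the kernel of the action on the set of all fillings of $Y$. If $Y$ bounds a weakly equivariant $G$-cork, then $G$ injects into $\D(Y)/\mathcal E$. In this section we deduce Theorem \ref{thm:braid} from the following description of that quotient.

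\begin{thm}\label{thm:structure}
There are disjoint submanifolds $S^1\times P_j\subset Y$ with $P_j$ compact and planar, a homomorphism
\[
\theta\colon\Gamma=\Mod(P_1)\times\dots\times\Mod(P_r)\times\Z^s\to\D(Y)
\]
sending $\gamma\in\Mod(P_j)$ to $\mathrm{id}\times\gamma$ extended by the identity, and a subgroup $N\subset\mathcal E$ normal in $\D(Y)$, such that $\theta(\Gamma)N$ has finite index in $\D(Y)$ and $\theta^{-1}(N)$ is central in $\Gamma$.
\end{thm}

We begin with the irreducible case, which is a consequence of standard $3$-manifold theory.

\begin{lem}\label{lem:irred}
If $Y$ is irreducible, there is a homomorphism $\theta$ of the above form, defined by diffeomorphisms supported away from a ball, such that $\theta(\Gamma)$ has finite index in $\D(Y)$ and the kernel of $\Gamma\to\Out(\pi_1Y)$ is central.
\end{lem}

\begin{proof}
If $Y$ is not Haken, then by geometrization it is hyperbolic or Seifert fibered with at most three singular fibers. In these cases $\D(Y)$ is finite \cite{GMT,BO,Mc2}, and we take $\Gamma=1$.

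Suppose that $Y$ is Haken. Since $Y$ contains no Klein bottle and no nonseparating surface, each Seifert piece $M_j$ of its JSJ decomposition has an orientable planar base. Removing neighborhoods of the singular fibers from $M_j$ leaves a product $S^1\times P_j$. Let $\Z^s$ be the sum of the groups $H_1(T)$, where $T$ runs over the JSJ tori and the boundaries of the removed neighborhoods. It acts by Dehn twists along these tori. After shrinking the $P_j$ slightly, all the supports are disjoint and miss a ball. This defines $\theta$.

By Johannson \cite[Corollary 27.6]{Jo}, the Dehn twists along incompressible tori generate a finite index subgroup of $\D(Y)$. Such a torus is isotopic to a JSJ torus or to a vertical torus $S^1\times c\subset S^1\times P_j$; a closed horizontal surface would be nonseparating. The twist along $S^1\times c$ in the direction of $c$ comes from $\Mod(P_j)$. The twist in the fiber direction depends only on $[c]\in H_1(P_j)$, and additively so. As $[c]$ is a sum of boundary classes, this twist comes from $\Z^s$. So $\theta(\Gamma)$ has finite index.

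Suppose that $\gamma=(\gamma_1,\dots,\gamma_r,z)$ acts on $\pi_1Y$ as conjugation by $x$. If $P_j$ has at most three boundary components, then $\Mod(P_j)$ is abelian. Otherwise the base orbifold of $M_j$ is hyperbolic, since the only exception, $S^2(2,2,2,2)$, is excluded by $H_1(Y)=0$. Take the base point in $M_j$. Then $x$ normalizes $\pi_1M_j$. This group fixes exactly one vertex of the Bass--Serre tree, so $x\in\pi_1M_j$. Therefore $\gamma_j$ induces an inner automorphism of the orbifold group. The mapping class group of a hyperbolic orbifold, with cone points and boundary circles regarded as punctures, injects into the outer automorphism group of its orbifold group \cite{MH}. Hence $\gamma_j$ is a product of boundary twists, and is central.
\end{proof}

For reducible $Y$ there are also slides. Let a sphere $S$ split $Y$ as $Y'\#Y''$, the sum being taken along a ball $E\subset Y'$. Let $J_t$ be an isotopy of $Y'$ with $J_0=\mathrm{id}$ and $J_1|_E=\mathrm{id}$. The corresponding \emph{slide along $S$} is $J_1$ on $Y'-E$ and the identity on the rest of $Y$. Let $\sigma_S$ be the twist along $S$ given by the generator of $\pi_1\SO(3)$. It has order at most two.

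\begin{lem}\label{lem:slide}
For every slide $g$ along $S$, either $g$ or $g\sigma_S$ lies in $\mathcal E$.
\end{lem}

\begin{proof}
The isotopy $J_t$ carries a frame at the center of $E$ around a loop $\ell$ in the frame bundle of $Y'$. Adding a full rotation of $E$ to the isotopy changes $g$ by $\sigma_S$. So we may assume that $\ell$ lifts to a loop in the unique spin structure of $Y'$. We show that $g$ then extends over every filling $C$.

Attach a $3$-handle to $C$ along $S$. The result $C^+$ has boundary $Y'\sqcup Y''$ and is homotopy equivalent to $S^3$. Hence it is spin, its spin bundle is simply connected, and the fundamental group of its frame bundle is $\pi_1\SO(4)=\Z_2$. In particular $\ell$, completed by the normal vector, is null-homotopic in the frame bundle of $C^+$. The cocore of the handle is a framed arc $a$ from $Y'$ to $Y''$, and $C$ is the complement of a tubular neighborhood $\nu a=I\times B^3$ that meets $Y'$ in $E$.

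Let $\Phi$ be the diffeomorphism of $C^+$ given by $J_t$ on a collar of $Y'$, with $J_1$ on $Y'$ itself, and by the identity elsewhere. The arcs $\Phi(a)$ and $a$ are homotopic relative to their ends, hence isotopic, as the dimension is four. Their paths of frames differ by $\ell^{\pm1}$ and so are homotopic. Since $\pi_1\SO(3)$ injects into the fundamental group of the frame bundle, the isotopy matches the framings. Thus $\Phi$ is isotopic relative to $\partial C^+$ to a diffeomorphism that is the identity on $\nu a$. Its restriction to $C$ extends $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Write $Y=Y_1\#\dots\#Y_k$ with each $Y_i$ irreducible and not $S^3$. We view $Y$ as a $k$-holed $3$-sphere with the punctured summands $Y_i^\circ$ attached along spheres $S_i$, and put $\sigma_i=\sigma_{S_i}$. Let $\Gamma_i$ be the group given by Lemma \ref{lem:irred} for $Y_i$, acting in $Y_i^\circ$, and let $\Gamma=\prod\Gamma_i$.

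The groups $\pi_1Y_i$ are freely indecomposable and not cyclic. By the Kurosh theorem, $\D(Y)$ permutes their conjugacy classes in $\pi_1Y$. On the subgroup fixing each class there is a homomorphism $\rho$ to $\prod\Out(\pi_1Y_i)$, and $\ker\rho$ is normal in $\D(Y)$. Put $N=\mathcal E\cap\ker\rho$. By Lemma \ref{lem:irred}, $\theta^{-1}(N)$ is central. Slides and sphere twists lie in $\ker\rho$, because they act on each free factor by a conjugation. By Lemma \ref{lem:slide}, every slide along $S_i$, of either side, lies in $N\langle\sigma_i\rangle$.

The group $\D(Y)$ is generated by the slides of the $Y_i^\circ$ and the subgroup $\mathcal P$ of classes preserving $\bigsqcup Y_i^\circ$; see \cite{Mc1}. Therefore $\D(Y)=\mathcal PN$. Let $D_i$ be the mapping class group of $Y_i^\circ$ relative to its boundary. By Cerf's theorem \cite{Ce}, the mapping class group of a holed $3$-sphere relative to its boundary is generated by the boundary twists. So the image of $\prod D_i$ has finite index in $\mathcal P$.

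The kernel of $D_i\to\D(Y_i)$ consists of the classes obtained by moving the removed ball around a loop of frames in $Y_i$. In $Y$ these are slides along $S_i$. Together with $\Gamma_i$ they generate a finite index subgroup of $D_i$, by Lemma \ref{lem:irred}. Hence $\theta(\Gamma)\langle\sigma_1,\dots,\sigma_k\rangle N$ has finite index in $\D(Y)$. The $\sigma_i$ generate a finite group that commutes with $\theta(\Gamma)$, so $\theta(\Gamma)N$ has finite index too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braid}]
Let $Y$ be the boundary of the cork. Since $N\subset\mathcal E$, the group $G$ injects into $\D(Y)/N$. So a finite index subgroup of $G$ embeds in $\Gamma/\theta^{-1}(N)$. By (B1), $\Gamma=Q\times\Z^d$, where $Q$ has trivial center and embeds in a pure braid group. The central subgroup $\theta^{-1}(N)$ lies in $\Z^d$. Thus $\Gamma/\theta^{-1}(N)$ has a finite index subgroup of the form $Q\times\Z^{d'}$, and this embeds in a pure braid group by (B1).
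\end{proof}

\section{Seiberg--Witten invariants of cork twists}\label{sec:sw}

The action of $\D(Y)$ on fillings preserves SW-equivalence, because it also acts on caps. Let $\mathcal K\subset\D(Y)$ be the kernel of the action on SW-equivalence classes of fillings. It is a normal subgroup containing $\mathcal E$. In this section we prove the following theorem and complete the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:nil}
For every integral homology sphere $Y$, the group $\D(Y)/\mathcal K$ is virtually nilpotent.
\end{thm}

We compare the two sides of a crossing change by a torus surgery, as Fintushel and Stern do in their proof of the knot surgery formula \cite{FS2}. Inside an acyclic manifold the correction term vanishes.

\begin{lem}\label{lem:genus1}
Let $V$ be a compact acyclic $4$-manifold whose interior contains $S^1\times M$, where $M$ is a compact $3$-manifold. Let $c\subset\operatorname{int}M$ bound an embedded once-punctured torus $\Sigma$. Let $V'$ be obtained by replacing $M$ with its $\pm1$-surgery along $c$, with respect to the framing given by $\Sigma$. Then $V'$ is acyclic and SW-equivalent to $V$.
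\end{lem}

\begin{proof}
Let $T=S^1\times c$. By duality, $H_1(V-T)\cong\Z$ is generated by the meridian $\mu$. The push-off $\lambda$ of $c$ along $\Sigma$ is null-homologous in $V-T$. Hence $H_1(V')=0$. Since $\chi(V')=1$ and $\partial V'$ is a homology sphere, $V'$ is acyclic.

Let $M_0$ be the $0$-surgery along $c$, and let $V_0$ be the corresponding modification of $V$. Fix a cap $W$ and put $Z=V_0\cup W$. We have $H_1(Z)=H_1(V_0)\cong\Z$, so spin$^c$ structures on $Z$ are determined by their Chern classes. By Theorem \ref{thm:mms}, it suffices to show that $\SW_Z=0$.

The surface $\Sigma$ closes up to a torus $\hat\Sigma\subset M_0$ that meets the core $c_0$ of the surgery once. Put $T_0=S^1\times c_0$. From $\chi(V_0)=1$ and duality we get $H_2(V_0)\cong\Z^2$. The tori $T_0$ and $\hat\Sigma$ have square zero and meet once, so they form a basis. If $\alpha$ is a curve on a parallel copy of $\hat\Sigma$ that avoids $c_0$, then $S^1\times\alpha$ is disjoint from $T_0$ and $\hat\Sigma$. Therefore
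\begin{equation}\label{eq:rim}
[S^1\times\alpha]=0\quad\text{in }H_2(Z).
\end{equation}

Cut $Z$ along the nonseparating $3$-torus $S^1\times\hat\Sigma$ to obtain $Z_1$. Fill both boundary components with $D^2\times\hat\Sigma$ to obtain a closed manifold $Z'$. All three manifolds contain $W$, so they have $b^+\ge2$. The torus $T_0$ is cut into an annulus, which two disks $D^2\times\mathrm{pt}$ complete to a sphere $R\subset Z'$ of square zero. This sphere meets each core torus once. By Theorem \ref{thm:sphere}, $\SW_{Z'}=0$.

The Poincar\'e duals of $T_0$ in $Z$ and of $R$ in $Z'$ restrict to the same class $\varpi$ on $Z_1$, and $\varpi$ is nonzero on both boundary components. Multiplying the formula of Theorem \ref{thm:taubes}(2) by $(t_1^{-1}-t_1)(t_2^{-1}-t_2)$ gives $j'(\SW_{Z_1})=0$. The kernel of $j'$ on $H_2(Z_1)$ is the image of $H_3(Z',Z_1)$, and so is generated by the tori $S^1\times\alpha$ in $\partial Z_1$. By \eqref{eq:rim} it lies in the kernel of $j$. Hence $j(\SW_{Z_1})=0$, and $\SW_Z=0$ by Theorem \ref{thm:taubes}(1).
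\end{proof}

\begin{lem}\label{lem:homotopy}
Let $S^1\times P\subset Y$, with $P$ a disk with holes. Let $\gamma\in\Mod(P)$ correspond to a pure braid $\beta$ that has all framings zero and is link homotopic to the trivial braid. Then $\mathrm{id}\times\gamma\in\mathcal K$.
\end{lem}

\begin{proof}
Let $C$ be a filling. A collar of $\partial C$, pushed slightly inward, contains $S^1\times P\times I$. For a string link $L$, let $E(L)$ be its exterior, with boundary identified with $\partial(P\times I)$ by the zero framings. Let $C(L)$ be obtained by replacing $S^1\times P\times I$ with $S^1\times E(L)$. The trivial string link gives $C$, and $\beta$ gives $(\mathrm{id}\times\gamma)C$.

Suppose that $L'$ is obtained from $L$ by a crossing change of a strand with itself. We can realize this by $\pm1$-surgery on the boundary $c$ of a disk that meets $L$ in two points of this strand, with opposite signs. The surgery preserves the zero framings, since $c$ has linking number zero with every strand. Remove neighborhoods of the two points from the disk, and add a tube along the arc of the strand between them. This gives a once-punctured torus in $E(L)$ bounded by $c$, inducing the same framing as the disk. By Lemma \ref{lem:genus1}, if $C(L)$ is acyclic, then $C(L')$ is acyclic and SW-equivalent to it. Induction along a link homotopy from the trivial braid to $\beta$ proves the lemma.
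\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Take $\Gamma$, $\theta$ and $N$ from Theorem \ref{thm:structure}. Since $N\subset\mathcal K$, the image of $\Gamma$ has finite index in $\D(Y)/\mathcal K$. Elements of the commutator subgroup of $\Mod(P_j)$ have all framings zero. By (B3), those in a sufficiently deep term of the lower central series are also link homotopically trivial. They lie in $\mathcal K$ by Lemma \ref{lem:homotopy}. So the image of $\Gamma$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We proved (1)$\Rightarrow$(2) in Section \ref{sec:con}, and (2)$\Rightarrow$(3) holds by definition. Under (3), $G$ injects into $\D(Y)/\mathcal K$, where $Y$ is the boundary of the cork. By Theorem \ref{thm:nil} it is virtually nilpotent, so it does not contain $F_2$, and (4) holds. Under (4), Theorem \ref{thm:braid} gives a finite index subgroup of $G$ that embeds in a pure braid group and does not contain $F_2$. By (B2) this subgroup is finitely generated abelian, which gives (1).
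\end{proof}

The groups with weakly equivariant corks therefore lie between the finitely generated virtually abelian groups and the virtual subgroups of pure braid groups. They coincide with the first class exactly when the following question has a negative answer.

\begin{que}
Is there a weakly equivariant $F_2$-cork?
\end{que}

By Theorem \ref{thm:nil}, such a cork would have infinitely many twists that do not extend smoothly and yet preserve the Seiberg--Witten invariants for every cap.

\end{document}
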